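\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ls{\lesssim}\def\gs{\gtrsim}
\def\az{\alpha}\def\dz{\delta}\def\ez{\epsilon}\def\sz{\sigma}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\one{\mathbf 1}\def\ee{\mathbf e}
\def\CD{\mathcal D}\def\CE{\mathcal E}\def\CF{\mathcal F}\def\CG{\mathcal G}
\def\CL{\mathcal L}\def\CM{\mathcal M}\def\CN{\mathcal N}\def\CP{\mathcal P}
\def\CS{\mathcal S}\def\CT{\mathcal T}
\def\hat@{}\def\hp{h^p_{\mathrm{at}}(X)}

\begin{document}
\title{\bf\Large The Exact Range of Maximal Function Characterizations
of Local Hardy Spaces on Spaces of Homogeneous Type
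\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B25, 30L99.\endgraf
{\it Key words and phrases.} local Hardy space, space of homogeneous type, radial maximal function, atom, critical exponent.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{12cm}
{\small{\bf Abstract}\quad Let $(X,d,\mu)$ be a space of homogeneous type and $p\in(0,1]$. We define an exponent $p_X\in[0,1)$ by a chain inequality for measures of balls. We prove that the atomic local Hardy space is characterized by the radial and the non-tangential maximal functions of some approximation of the identity if and only if $p>p_X$. The exponent $p_X$ is at most the previously known thresholds and can be strictly smaller. For kernels with bounded support we also decide which ones work: it is necessary and sufficient that the non-tangential maximal functions of atoms be bounded in $L^p(X)$. As an application, the auxiliary suprema in the local radial maximal function of He, Yang and Yuan can be removed. Finally, we show that, without the conservation property, the characterization can fail for any given $p<1$, even for a smooth non-negative kernel on the line.}
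\end{minipage}\end{center}

\tableofcontents

\section{Introduction}

The maximal function theory of Hardy spaces on $\rr^n$ is due to Fefferman and Stein \cite{fs}, and its local version to Goldberg \cite{go}. One of its central facts is that a distribution $f$ lies in $h^p(\rr^n)$ as soon as a single radial maximal function $\sup_{0<t\le1}|\varphi_t*f|$ lies in $L^p(\rr^n)$. This article studies the exponents and the kernels for which this remains true on a space of homogeneous type.

A \emph{space of homogeneous type} $(X,d,\mu)$ consists of a set $X$, a quasi-metric $d$ and a Borel regular measure $\mu$ such that every ball $B(x,r):=\{y:d(x,y)<r\}$ has finite positive measure $V_r(x)$ and, for some $\omega>0$,
\begin{equation}\label{doub}
V_{\lambda r}(x)\le C\lambda^\omega V_r(x),\qquad x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
We assume neither a reverse doubling condition nor $\mu(X)=\infty$.

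Coifman and Weiss \cite{cw} defined atomic Hardy spaces on $X$ and asked for their radial maximal function characterization. On normal spaces, Mac\'ias and Segovia \cite{ms2} obtained a grand maximal function characterization, and Uchiyama \cite{u} a radial one for non-negative H\"older kernels and $p$ near $1$. Uchiyama's theorem was extended in \cite{gly} and localized in \cite{mmv}. On reverse doubling metric spaces, Yang and Zhou \cite{yz} reached $p>\omega/(\omega+1)$. On general spaces, He et al.\ \cite{hh} in the global case, and He, Yang and Yuan \cite{hyy} in the local case, reached $p>\omega/(\omega+\eta)$, where $\eta$ is the regularity of the Auscher--Hyt\"onen wavelets \cite{ah}. Alvarado and Mitrea \cite{am}, on Ahlfors regular spaces, and recently Zhu et al.\ \cite{z}, on more general ones, developed Hardy spaces with the threshold $\omega/[\omega+\operatorname{ind}(X,d)]$. Here $\operatorname{ind}(X,d)$ is the supremum of all $\theta$ such that $d^\theta$ is equivalent to a metric.

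These thresholds are attained on $\rr^n$, but they need not be the true threshold of a given space. Moreover, the radial characterizations in \cite{yz,hh,hyy} require regularity in both variables and a second difference condition. Finally, the local maximal function in \cite{hyy} is not purely radial, since it contains suprema over cubes at the first scales. An extra assumption of the same kind appears in \cite{yz}, and \cite[Remark 3.2(i)]{yz} asks whether it can be removed when $p<1$.

In this article, an approximation of the identity is any sequence of kernels $P_k(x,y)$ that decay rapidly at scale $\dz^k$ and satisfy $\int_XP_k(x,y)\,d\mu(x)=1$. No regularity is included. We study the equivalence
\begin{equation}\label{intro}
\Big\|\sup_{k\ge0}|P_kf|\Big\|_{L^p(X)}
\sim\Big\|\sup_{k\ge0}\sup_{y\in B(\cdot,\dz^k)}|P_kf(y)|\Big\|_{L^p(X)}\sim\|f\|_{\hp}
\end{equation}
and obtain the following results.
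\begin{enumerate}
\item[(a)] Some approximation of the identity satisfies \eqref{intro} if and only if $p>p_X$, where $p_X$ is as in Definition \ref{def-crit} (Theorem \ref{thm-range}). In particular, the endpoint fails on every space and for every kernel. For $\rr^n$ with the measure $|x|^s\,dx$, $s>0$, we have $p_X=n/(n+1)$, while the thresholds above are at best $(n+s)/(n+s+1)$.
\item[(b)] For kernels with bounded support, \eqref{intro} holds if and only if its middle term is bounded on atoms (Theorem \ref{thm-iff}).
\item[(c)] For kernels that are H\"older continuous in $y$ alone, \eqref{intro} holds for all distributions (Theorem \ref{thm-reg}). This gives the theorem of \cite{hyy} with the purely radial maximal function (Corollary \ref{cor}), and answers the question of \cite{yz} for rapidly decreasing kernels.
\item[(d)] The conservation property cannot be replaced by positivity, smoothness and $\int_XP_k(x,y)\,d\mu(y)=1$, for any $p<1$ (Theorem \ref{thm-ex}). Thus the threshold in Uchiyama's theorem must depend on the kernel.
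\end{enumerate}
In (b), $f$ ranges over absolutely convergent sums of atoms, so for $p=1$ that statement is only an equivalence of norms on $h^1_{\rm at}(X)$. There is no such restriction in (c). We do not treat the Littlewood--Paley characterizations of \cite{hyy}.

Several ideas come from earlier work. Measuring smoothness by the measures of balls, and building H\"older functions from chains, go back to \cite{cw,ms1,ms2}; the sufficiency in (a) is in that spirit. Lemma \ref{lem-chain} is related to the characterizations of snowflake spaces in \cite{tw}. Absorbing a small error into the grand maximal function is used in \cite{fs,yz}, and our passage from $L^1$-averages to $L^q$-averages follows \cite{st}. Rough convolution kernels for $H^1(\rr)$ were studied in \cite{uw}. We use no Calder\'on reproducing formula. Instead, we estimate the error on atoms and absorb it by means of a $K$-functional, which avoids assuming that $f$ is already in the Hardy space.

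The article is organized as follows. Section \ref{s2} contains the definitions. In Section \ref{s3}, we introduce $p_X$ and prove that $p>p_X$ is necessary. Section \ref{s4} gives an atomic decomposition. The characterizations are stated and proved in Section \ref{s5}, and the counterexample is in Section \ref{s6}.

We end with some notation. Throughout, $p\in(0,1]$, $\az:=1/p-1$, and $\dz\in(0,1)$ is fixed. We write $\zz_+:=\{0,1,\ldots\}$, $V(x,y):=V_{d(x,y)}(x)$ with $V(x,x):=0$, $\ee_E:=\one_E/\mu(E)$ and $\|\cdot\|_q:=\|\cdot\|_{L^q(X)}$. Integrals are over $X$ with respect to $\mu$ unless indicated otherwise. The Hardy--Littlewood maximal operator is $\CM$, and $\CM_qg:=[\CM(|g|^q)]^{1/q}$. The symbol $A\ls B$ means $A\le CB$, subscripts indicate further dependence of $C$, and $A\sim B$ means $A\ls B\ls A$.

\section{Dyadic cubes and approximations of the identity}\label{s2}

By \cite[Theorem 2]{ms1}, $d^\vartheta$ is equivalent to a metric for some $\vartheta\in(0,1]$. We pass to this metric, replace $\dz$ by $\dz^\vartheta$ and divide all exponents of $d$ by $\vartheta$. This changes the notions below only by constants. Thus \emph{we assume that $d$ is a metric}, and we allow H\"older exponents larger than $1$.

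The next lemma is \cite[Theorem 11]{ch}. It is stated there for one ratio $\dz$, and any other ratio is obtained by repeating or skipping generations.

\begin{lemma}\label{cube}
There exist $c_1,\kappa>0$, $C_1\ge1$ and, for any $k\in\zz_+$, a countable family $\CD_k$ of disjoint open sets $Q$, covering $X$ up to a null set, with points $z_Q$, such that
\begin{enumerate}
\item[\rm(i)] each member of $\CD_{k+1}$ is contained in a member of $\CD_k$;
\item[\rm(ii)] $B(z_Q,c_1\dz^k)\subset Q\subset B(z_Q,C_1\dz^k)$ for $Q\in\CD_k$, and the larger balls cover $X$;
\item[\rm(iii)] $\mu(\{x\in Q:d(x,X\setminus Q)\le t\dz^k\})\le C_1t^\kappa\mu(Q)$ for $Q\in\CD_k$ and $t>0$.
\end{enumerate}
\end{lemma}

Let $\CD$ be the disjoint union of the $\CD_k$, so that a cube $Q$ remembers its generation $k(Q)$. We write $R\preceq Q$ if $R\subset Q$ and $k(R)\ge k(Q)$. Let $B_Q:=B(z_Q,10C_1\dz^{k(Q)})$. For $e:\CD\to[0,\infty]$, let $e^\sharp(x):=\sup_{Q\ni x}e(Q)$.

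\begin{definition}
An \emph{atom} is a function $a$, supported in a ball $B$, such that $\|a\|_2\le\mu(B)^{1/2-1/p}$ and, if the radius of $B$ is at most $1$, $\int a=0$. Let $\CL$ be the Banach space of all $\psi$, square integrable on balls, such that $\|\psi\|_\CL:=\sup_a|\int a\psi|<\infty$. Let $Y^p(X)$ be the set of all sums $\sum_i\lambda_ia_i$ in $\CL'$, where the $a_i$ are atoms and $\sum_i|\lambda_i|<\infty$.

If $\CG$ is $\CL$ or another space of test functions and $f\in\CG'$, then $\|f\|_{\hp}$ is the infimum of $(\sum_i|\lambda_i|^p)^{1/p}$ over all weak-$*$ convergent atomic representations $f=\sum_i\lambda_ia_i$. It is $\infty$ if there is none.
\end{definition}

These atoms are the local $(p,2)$-atoms of \cite{hyy}, and $\CL$ is the local Campanato space of \cite[Section 7]{hyy}, or $\mathrm{bmo}(X)$ when $p=1$.

For $T\in\CD$, a \emph{$T$-block} is a function $b$, supported in $B_T$, such that $\|b\|_2\le\mu(T)^{1/2}$ and, if $k(T)\ge1$, $\int b=0$. Then $\mu(T)^{-1/p}b$ is a bounded multiple of an atom. Conversely, every atom is a finite sum $\sum_T\lambda_T\mu(T)^{-1/p}b_T$, with $T$-blocks $b_T$ and $\sum_T|\lambda_T|^p\ls1$. Indeed, one term suffices if the radius is at most $1$. Otherwise, split the atom along $\CD_0$ and use the H\"older inequality.

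\begin{definition}\label{def-ai}
Let $E_k^\gamma(x,y):=V_{\dz^k}(y)^{-1}[1+d(x,y)/\dz^k]^{-\gamma}$. A sequence $\{P_k\}_{k\in\zz_+}$ of Borel kernels is an \emph{approximation of the identity} (for short, ATI) if
\begin{enumerate}
\item[(i)] (the \emph{size condition}) $|P_k(x,y)|\le C_\gamma E_k^\gamma(x,y)$ for any $\gamma>0$;
\item[(ii)] (the \emph{conservation property}) $\int P_k(x,y)\,d\mu(x)=1$ for any $y\in X$.
\end{enumerate}
It has \emph{bounded support} if $P_k(x,y)=0$ whenever $d(x,y)>C\dz^k$.
\end{definition}

Let $P_kf(x):=\langle f,P_k(x,\cdot)\rangle$, and let $P_k^t$ be the transpose of $P_k$. The \emph{radial} and the \emph{non-tangential maximal functions} are
$$\CM^+f(x):=\sup_{k\in\zz_+}|P_kf(x)|,\qquad
\CN_Af(x):=\sup_{k\in\zz_+}\sup_{y\in B(x,A\dz^k)}|P_kf(y)|,$$
and $\CN:=\CN_1$. Since $\{\CN_Af>\lambda\}\subset\{\CM(\one_{\{\CN f>\lambda\}})>c_A\}$, we have
\begin{equation}\label{aper}
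\|\CN_Af\|_p\ls_A\|\CN f\|_p.
\end{equation}
An obvious necessary condition for \eqref{intro} is
\begin{equation}\label{N}
\sup\{\|\CN a\|_p:\ a\text{ is an atom}\}<\infty.\tag{N}
\end{equation}
By Definition \ref{def-ai}, there exists $c_2\in(0,1)$ such that, whenever $\dz^j\le c_2s$,
\begin{equation}\label{loc}
\big|1-P_j^t\one_{B(z,3s)}\big|\le\tfrac14\ \text{ on }B(z,2s),\qquad
\big|P_j^t\one_{B(z,3s)}\big|\le\tfrac14\ \text{ off }B(z,4s).
\end{equation}

\begin{definition}
A \emph{gauge} is a function $\sz(y,r):=V_r(y)^\nu r^\theta$ with $\nu\ge0$ and $\theta>0$. Let
$$[\psi]_k:=\sup_{0<d(y,z)\le\dz^k}|\psi(y)-\psi(z)|\frac{\sz(y,\dz^k)}{\sz(y,d(y,z))}.$$
The gauge \emph{admits cut-offs} if, for any $k\in\zz_+$ and $Q\in\CD_k$, there exists $\psi_Q$ such that $\one_{B(z_Q,C_1\dz^k)}\le\psi_Q\le\one_{B(z_Q,2C_1\dz^k)}$ and $[\psi_Q]_k\ls1$. An ATI is \emph{$\sz$-regular} if, for any $\gamma>0$,
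$$|P_k(x,y)-P_k(x,z)|\le C_\gamma\frac{\sz(y,d(y,z))}{\sz(y,\dz^k)}E_k^\gamma(x,y)\quad\text{whenever }d(y,z)\le\dz^k.$$
A \emph{bump} for $Q\in\CD_k$ is a function $\phi$ that vanishes off $B_Q$ and satisfies $\sup|\phi|+[\phi]_k\le1/\mu(Q)$. Let $u_f(Q)$ be the supremum of $|\langle f,\phi\rangle|$ over these bumps. The \emph{grand maximal function} of $f$ is $f^*:=u_f^\sharp$.
\end{definition}

If $\sz$ admits cut-offs, we let $\chi_Q:=\psi_Q/\sum_{R\in\CD_k}\psi_R$ for $Q\in\CD_k$. These functions form a partition of unity of bounded overlap, with $[\chi_Q]_k\ls1$ and $\int\chi_Q\sim\mu(Q)$.

\begin{lemma}\label{lem-ati}
A gauge $\sz$ admits cut-offs if and only if a $\sz$-regular {\rm ATI} exists. In this case, there is one that is non-negative, symmetric and of bounded support.
\end{lemma}

\begin{proof}
Given cut-offs, take $P_k(x,y):=\sum_{Q\in\CD_k}\chi_Q(x)\chi_Q(y)/\int\chi_Q$. Conversely, given a $\sz$-regular ATI and $Q\in\CD_k$, let $s:=C_1\dz^k/2$, and let $j\in\zz_+$ be minimal with $\dz^j\le c_2s$. Let $\Theta:\rr\to[0,1]$ be Lipschitz, equal to $0$ below $1/4$ and to $1$ above $3/4$. By \eqref{loc}, $\psi_Q:=\Theta(\operatorname{Re}P_j^t\one_{B(z_Q,3s)})$ has the required properties.
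\end{proof}

\section{The critical exponent}\label{s3}

In this section, we define $p_X$ and relate it to cut-offs and to \eqref{N}.

\begin{definition}\label{def-crit}
A number $\beta>0$ is \emph{admissible} if there exists $C$ such that
$$V(x_0,x_n)^\beta\le C\sum_{i=1}^nV(x_{i-1},x_i)^\beta$$
for any $n$ and any $x_0,\ldots,x_n\in X$ with $d(x_0,x_n)\le1$. Let $\az_X\in(0,\infty]$ be the supremum of the admissible numbers, and let $p_X:=1/(1+\az_X)$.
\end{definition}

\begin{remark}
If $d^\theta$ is equivalent to a metric, then $\theta/\omega$ is admissible. Indeed, let $r:=d(x_0,x_n)$ and stop the sequence when it first leaves $B(x_0,r)$. By \eqref{doub}, $V(x_{i-1},x_i)\gs\min\{1,d(x_{i-1},x_i)/r\}^\omega V_r(x_0)$, and the claim follows by summing. Hence
$$p_X\le\frac{\omega}{\omega+\operatorname{ind}(X,d)}.$$
The inequality can be strict. On $\rr$ with any doubling measure, $V(x,y)\sim\mu([x,y])$, so $p_X=1/2$. On $\rr^n$ with $|x|^s\,dx$, $s>0$, we have $V(x,y)\sim|F(x)-F(y)|^n$, where $F(x):=|x|^{s/n}x$. Thus $p_X=n/(n+1)$, although $\omega\ge n+s$ and $\operatorname{ind}(X,d)=1$.
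\end{remark}

\begin{theorem}\label{thm-crit}
Let $p\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] If $p>p_X$, then $V_r(y)^\az r^\theta$ admits cut-offs for some $\theta>0$.
\item[\rm(ii)] If some {\rm ATI} satisfies \eqref{N}, then $p>p_X$.
\end{enumerate}
\end{theorem}

An \emph{$(\ez,r)$-chain} is a sequence $y_0,\ldots,y_m$ with $d(y_{i-1},y_i)\le2\ez r$ and $d(y_0,y_m)\ge r/2$. We say that the \emph{crossing condition} holds if there exists $\ez\in(0,1/8)$ such that, for any $r\in(0,1]$, every $(\ez,r)$-chain satisfies
\begin{equation}\label{cross}
\sum_{i=0}^{m-1}V_{\ez r}(y_i)^\az\ge2V_r(y_0)^\az.
\end{equation}

\begin{lemma}\label{lem-chain}
The crossing condition implies that $p>p_X$ and that $V_r(y)^\az r^\theta$ admits cut-offs for some $\theta>0$.
\end{lemma}

\begin{proof}
Let $\sz(y,r):=V_r(y)^\nu r^\theta$, where $\nu\ge\az$, $\theta\ge0$ and $\nu+\theta>0$. If $\nu-\az$ and $\theta$ are small enough, then, by \eqref{doub},
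\begin{equation}\label{small}
\ez^\theta[V_{\ez r}(y)/V_r(x)]^{\nu-\az}\ge1/2\quad\text{for any }y\in B(x,r).
\end{equation}
Choose $c>0$ such that $\sz(y,\ez r)\ge c\,\sz(x,r)$ for any $y\in B(x,r)$. We claim that
\begin{equation}\label{chain}
\sum_{i=1}^n\sz(x_{i-1},d(x_{i-1},x_i))\ge c\,\sz(x_0,r)\quad\text{if }0<r\le\min\{1,d(x_0,x_n)\}.
\end{equation}
We use induction on $n$ and may assume that $x_0,\ldots,x_{n-1}\in B(x_0,r)$. If some step has length at least $\ez r$, then \eqref{chain} follows from the choice of $c$. This covers $n=1$. Otherwise, let $y_0:=x_0$ and, as long as possible, let $y_{i+1}$ be the first later point of the sequence at distance at least $\ez r$ from $y_i$. The last such point $y_m$ is within $\ez r$ of $x_n$. Thus $y_0,\ldots,y_m$ is an $(\ez,r)$-chain, and $m\ge2$. The induction hypothesis, with radius $\ez r$, applies to the piece from $y_i$ to $y_{i+1}$. So the sum in \eqref{chain} is at least $c\sum_{i<m}\sz(y_i,\ez r)$, which is at least $c\,\sz(x_0,r)$ by \eqref{small} and \eqref{cross}. This proves the claim.

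Taking $\nu>\az$ and $\theta=0$, we find that $\nu$ is admissible, and hence $p>p_X$.

Now take $\nu=\az$ and $\theta>0$. For $Q\in\CD_k$, let $\varrho(y)$ be the infimum of the sums in \eqref{chain} over all sequences from $y$ to a point outside $B(z_Q,2C_1\dz^k)$. Then $\varrho=0$ outside this ball, $\varrho\gs\sz(z_Q,\dz^k)$ on $B(z_Q,C_1\dz^k)$, and $\varrho(y)\le\varrho(z)+\sz(y,d(y,z))$. Hence $\psi_Q:=\min\{1,C\varrho/\sz(z_Q,\dz^k)\}$ is a cut-off for $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
By Lemma \ref{lem-chain}, it suffices to verify the crossing condition under either hypothesis. It is trivial when $p=1$, so let $p<1$. Let $\Gamma=\{y_0,\ldots,y_m\}$ be an $(\ez,r)$-chain. We may assume that $\Gamma\subset B(y_0,r)$. Since $V_{\ez r}(y_m)\sim V_{\ez r}(y_{m-1})$, it is enough to show that
\begin{equation}\label{goal}
V_r(y_0)^{-\az}\sum_{i=0}^mV_{\ez r}(y_i)^\az\to\infty\quad\text{as }\ez\to0,\text{ uniformly in }r\text{ and }\Gamma.
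\end{equation}
Let $y\in\Gamma$ and $4\ez r\le s\le r/8$. The chain has a point at distance at least $r/4$ from $y$. Hence it has a point $y'$ with $s/4\le d(y,y')\le3s/4$. Considering $B(y',s/8)$, we obtain
\begin{equation}\label{ann}
\mu(B(y,s)\setminus B(y,s/8))\gs V_s(y).
\end{equation}
By iteration, $V_{\ez r}(y)\ls\ez^{\kappa'}V_r(y_0)$ for some $\kappa'>0$.

\emph{Case 1) $p>p_X$.} Take an admissible $\beta>\az$. Then
$$V_r(y_0)^\beta\ls\sum_iV_{\ez r}(y_i)^\beta\ls[\ez^{\kappa'}V_r(y_0)]^{\beta-\az}\sum_iV_{\ez r}(y_i)^\az,$$
which gives \eqref{goal}.

\emph{Case 2) Some {\rm ATI} satisfies \eqref{N}.} For $t\in[\ez r,r]$, let $Z_t$ be a maximal $t$-separated subset of $\Gamma$, and let $\Sigma(t):=\sum_{y\in Z_t}V_t(y)^\az$. Let $s_i:=32^{-i}r$. We claim that
\begin{equation}\label{Sigma}
\sum_{i\ge1:\ s_i\ge32t}\Sigma(s_i)\ls\Sigma(t).
\end{equation}
Join two points of $Z_t$ by an edge if their distance is at most $4t$. This graph is connected and has bounded degree. For an edge $E$ with endpoints $y_E$ and $y_E'$, we have
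$$\ee_{B(y_E,t)}-\ee_{B(y_E',t)}=CV_t(y_E)^\az a_E,$$
where $a_E$ is an atom.

Fix $s=s_i\ge32t$ and $z\in Z_s$. Let $j(s)\in\zz_+$ be minimal with $\dz^{j(s)}\le c_2s$, and let $\phi:=P^t_{j(s)}\one_{B(z,3s)}$. There is a simple path in the graph, contained in $B(z,6s)$, from a vertex in $B(z,t)$ to a vertex outside $B(z,5s)$. By \eqref{loc}, the averages of $\phi$ over the $t$-balls at its two ends differ by at least $1/2$. Therefore,
$$1\ls\sum_{E\subset B(z,6s)}V_t(y_E)^\az\Big|\int_{B(z,3s)}P_{j(s)}a_E\Big|
\ls\sum_{E\subset B(z,6s)}V_t(y_E)^\az V_s(y_E)G_E(s),$$
where $G_E(s):=\sup_{B(y_E,9s)}|P_{j(s)}a_E|$. Multiplying by $V_s(z)^\az$ and summing over $z$, we get
$$\Sigma(s)\ls\sum_EV_t(y_E)^\az V_s(y_E)^{1/p}G_E(s).$$
For a fixed aperture $A$, we have $\CN_Aa_E\ge G_E(s)$ on $B(y_E,s)\setminus B(y_E,s/8)$. These annuli are disjoint for different $s=s_i$. By \eqref{ann}, \eqref{aper} and \eqref{N},
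$$\sum_iV_{s_i}(y_E)^{1/p}G_E(s_i)\le\Big[\sum_iV_{s_i}(y_E)G_E(s_i)^p\Big]^{1/p}\ls\|\CN_Aa_E\|_p\ls1.$$
This proves \eqref{Sigma}.

Taking $t=s_i$ with $i\ge2$ in \eqref{Sigma}, we obtain $\Sigma(s_i)\gs\Sigma(s_1)\gs V_r(y_0)^\az$. Taking $t=\ez r$, we then obtain $\Sigma(\ez r)\gs\log(1/\ez)V_r(y_0)^\az$ for small $\ez$. This gives \eqref{goal} and finishes the proof.
\end{proof}

\section{Atomic decompositions via grand maximal functions}\label{s4}

In this section, $\sz$ admits cut-offs, and $f$ is a linear functional on the span of the bumps such that $u:=u_f$ is finite on $\CD$.

We define the family $\CS$ of \emph{stopping cubes} as follows. It contains $\CD_0$. If $T\in\CS$, then it also contains the \emph{successors} of $T$, namely, the $\preceq$-maximal cubes $S\preceq T$ with $u(S)>2u(T)$. Let $\CT(T)$ be the set of all $Q\preceq T$ such that $Q\not\preceq S$ for every successor $S$ of $T$. The sets $\CT(T)$ partition $\CD$, and $u\le2u(T)$ on $\CT(T)$. Since $u$ more than doubles along nested stopping cubes,
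\begin{equation}\label{stop}
\sum_{T\in\CF}u(T)^p\mu(T)\le\frac1{1-2^{-p}}\big\|(u\one_\CF)^\sharp\big\|_p^p\quad\text{for any }\CF\subset\CS.
\end{equation}

\begin{proposition}\label{prop-dec}
For $J\in\zz_+$, let $F_J:=\sum_{Q\in\CD_J}\langle f,\chi_Q\rangle\ee_Q$. There exist a constant $C_2$, independent of $f$ and $J$, and $T$-blocks $b_T^J$ such that
$$F_J=C_2\sum_{T\in\CS,\ k(T)\le J}u(T)b_T^J.$$
\end{proposition}

\begin{proof}
For $Q\in\CD_k$ and $R\in\CD_{k+1}$, let $m(Q,R):=\langle f,\chi_Q\chi_R\rangle$. This vanishes unless $d(z_Q,z_R)<4C_1\dz^k$, and
$$|m(Q,R)|\ls\mu(R)\min\{u(Q),u(R)\}.$$
Moreover, $\sum_Rm(Q,R)=\langle f,\chi_Q\rangle$ and $\sum_Qm(Q,R)=\langle f,\chi_R\rangle$. Hence
$$F_J=F_0+\sum_{T\in\CS}g_T,\qquad
g_T:=\sum_{Q\in\CT(T),\ k(Q)<J}\ \sum_Rm(Q,R)(\ee_R-\ee_Q).$$
Each $g_T$ is supported in $B_T$, has integral zero, and vanishes if $k(T)\ge J$. The terms of $F_0$ are bounded by $Cu(T)\one_T$ with $T\in\CD_0$, and we add them to the corresponding $g_T$. It remains to show that $\|g_T\|_2\ls u(T)\mu(T)^{1/2}$.

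Write $g_T=\sum_Rc_R\ee_R$ and $\CT:=\CT(T)$. The generations $k(T)$ and $J$ contribute a function bounded by $Cu(T)\one_{B_T}$. For $R\in\CD_k$ with $k(T)<k<J$, the two identities for $m$ give
$$c_R=\sum_{Q\in\CD_{k-1}}m(Q,R)[\one_\CT(Q)-\one_\CT(R)].$$
In each non-zero term, one of $Q$ and $R$ lies in $\CT$. Thus $|c_R|\ls u(T)\mu(R)$. Moreover, if $c_R\ne0$, then there exist a cube $S$, equal to $T$ or a successor of $T$, and $Q\in\CD_{k-1}$ with $m(Q,R)\ne0$, such that exactly one of $Q\preceq S$ and $R\preceq S$ holds. So either $R=S$, or $k>k(S)$ and
$$R\subset\partial_kS:=\{x:\ d(x,S)+d(x,X\setminus S)\le C\dz^k\}.$$
It follows that
$$|g_T|\ls u(T)\Big(\one_{B_T}+\sum_Sh_S\Big),\qquad h_S:=\one_S+\sum_{k>k(S)}\one_{\partial_kS}.$$
Lemma \ref{cube}(iii), applied to $S$ and its neighbors, gives $\mu(\partial_kS)\ls\dz^{\kappa[k-k(S)]}\mu(S)$. Thus $\|h_S\|_4\ls\mu(S)^{1/4}$, and $h_S$ is supported in a fixed dilate of $B_S$. The successors of $T$ are disjoint subsets of $T$. So, for any non-negative $g\in L^2(X)$,
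$$\sum_S\int h_Sg\ls\sum_S\mu(S)\inf_S\CM_{4/3}g\ls\int_T\CM_{4/3}g\ls\mu(T)^{1/2}\|g\|_2.$$
By duality, this finishes the proof.
\end{proof}

\section{Radial maximal function characterizations of atomic local Hardy spaces}\label{s5}

In this section, we prove the equivalence
\begin{equation}\label{main}
\|\CM^+f\|_p\sim\|\CN f\|_p\sim\|f^*\|_p\sim\|f\|_{\hp}.
\end{equation}
It is understood in $[0,\infty]$: if one term is finite, then all are.

\begin{theorem}\label{thm-range}
For $p\in(0,1]$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $p>p_X$;
\item[\rm(ii)] some {\rm ATI} satisfies \eqref{N};
\item[\rm(iii)] some non-negative symmetric {\rm ATI} with bounded support satisfies \eqref{main} for any $f\in Y^p(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-iff}
Let $p\in(0,1]$. An {\rm ATI} with bounded support satisfies \eqref{main} for any $f\in Y^p(X)$ if and only if it satisfies \eqref{N}.
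\end{theorem}

In these two theorems, $f^*$ is defined by any gauge $V_r(y)^\az r^\theta$ that admits cut-offs. Under \eqref{N}, such a gauge exists by Theorem \ref{thm-crit}. Also, $|P_ka(x)|\le V_{\dz^k}(x)^{-1/p}\|\CN a\|_p$, so \eqref{N} implies that $P_k(x,\cdot)\in\CL$.

For regular kernels, we can allow arbitrary distributions. Given a gauge $\sz(y,r)=V_r(y)^\nu r^\theta$, fix $x_0\in X$, $\beta\in(0,\theta)$ and $L\ge0$. Let
$$\tau(y,r):=[1+d(x_0,y)]^{-L}V_r(y)^\nu r^\beta$$
and
$$\|\psi\|_\CG:=\sup_y\frac{|\psi(y)|}{\tau(y,1)}+\sup_{0<d(y,z)\le1}\frac{|\psi(y)-\psi(z)|}{\tau(y,d(y,z))}.$$
Let $\CG_\sz(\beta,L)$ be the closure in this norm of the set $\CG_c$ of all bounded functions $\psi$ with bounded support and $[\psi]_0<\infty$. It contains the bumps. If the ATI is $\sz$-regular, then it also contains $P_k(x,\cdot)=\sum_{Q\in\CD_0}\chi_QP_k(x,\cdot)$, because this series converges in norm.

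\begin{theorem}\label{thm-reg}
Let $p\in(0,1]$, and let $\sz(y,r)=V_r(y)^\nu r^\theta$ be a gauge with
$$\theta_0:=\theta-\omega\max\{\az-\nu,0\}>0.$$
Then every $\sz$-regular {\rm ATI} satisfies \eqref{main} for any $f\in(\CG_\sz(\beta,L))'$, where $\beta\in(0,\theta)$ and $L\ge0$ are arbitrary.
\end{theorem}

By Theorem \ref{thm-crit}(i) and Lemma \ref{lem-ati}, such an ATI exists for any $p>p_X$.

We prove Theorems \ref{thm-iff} and \ref{thm-reg} together. In \emph{Setting I}, the ATI has bounded support and satisfies \eqref{N}, the gauge $\sz=V_r(y)^\az r^\theta$ admits cut-offs, $\theta_0:=\theta$, $\CG:=\CL$ and $f\in Y^p(X)$. In \emph{Setting II}, the hypotheses of Theorem \ref{thm-reg} hold, $\CG:=\CG_\sz(\beta,L)$ and $f\in\CG'$. In both settings, $\sz$ admits cut-offs and, by \eqref{doub},
\begin{equation}\label{gauge}
\frac{\sz(y,s)}{\sz(y,r)}\ls\Big[\frac{V_s(y)}{V_r(y)}\Big]^\az\Big(\frac sr\Big)^{\theta_0},\qquad 0<s\le r.
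\end{equation}
Fix $q\in(0,p)$ with $\omega(1/q-1/p)\le\theta_0/2$. For a positive integer $N$, a block $b$ and $Q\in\CD_k$, let
$$\CE_b(Q):=\sup_\phi\Big|\int(b-P_{k+N}b)\phi\Big|,\qquad \CP_b(Q):=\sup_{B_Q}|P_{k+N}b|,$$
where $\phi$ runs over the bumps for $Q$. We need two lemmas.

\begin{lemma}\label{lem-block}
In both settings, every $T$-block $b$ satisfies
$$\|\CN b\|_p+\|b^*\|_p\ls\mu(T)^{1/p},\qquad
\|\CE_b^\sharp\|_p\ls\dz^{N\theta_0/2}\mu(T)^{1/p},\qquad
\|\CP_b^\sharp\|_p\ls_N\mu(T)^{1/p}.$$
\end{lemma}

\begin{proof}
Let $l:=k(T)$ and $z:=z_T$. There exist numbers $c_j\ge0$, $0\le j<l$, such that, for any $\gamma$,
\begin{equation}\label{cj}
|P_jb|\ls_\gamma c_j[1+d(\cdot,z)/\dz^j]^{-\gamma}\quad\text{and}\quad
\Big\|\sup_{j<l}c_j\one_{B(z,\dz^j)}\Big\|_p^p\ls\mu(T).
\end{equation}
In Setting I, take $c_j:=\sup|P_jb|$. Since $P_jb$ is supported in $B(z,C\dz^j)$, we have $c_j\one_{B(z,\dz^j)}\le\CN_Ab$ for a fixed $A$, and \eqref{N} applies. In Setting II, by $\int b=0$ and \eqref{gauge}, we may take $c_j:=[\mu(T)/V_{\dz^j}(z)]^{1/p}\dz^{(l-j)\theta_0}$.

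Let
$$H:=(1+\CM b)\one_{3B_T}+\sup_{j<l}c_j\one_{B(z,\dz^j)}.$$
Then $\|\CM_qH\|_p^p\ls\|H\|_p^p\ls\mu(T)$, and $\CM b\le\CM_qH$ almost everywhere on $3B_T$. By the choice of $q$, if $H\ge c$ on $B(z,s)$, $D\ge s$ and $d(x,z)\ls D$, then
\begin{equation}\label{max}
c\Big[\frac{V_s(z)}{V_D(z)}\Big]^{1/p}\Big(\frac sD\Big)^{\theta_0/2}
\ls c\Big[\frac{V_s(z)}{V_D(z)}\Big]^{1/q}\ls\CM_qH(x).
\end{equation}
We bound $\CN b$, $b^*$ and $\dz^{-N\theta_0/2}\CE_b^\sharp$ almost everywhere by $C\CM_qH$. The last estimate of the lemma then follows from \eqref{aper}, since $\CP_b^\sharp\le\CN_Ab$ with $A:=11C_1\dz^{-N}$.

\emph{Estimate of $\CN b$.} Let $y\in B(x,\dz^j)$. If $j<l$, use \eqref{cj} and \eqref{max} with $s=\dz^j$ and $D=\dz^j+d(x,z)$. If $j\ge l$ and $x\in3B_T$, then $|P_jb(y)|\ls\CM b(x)$. If $j\ge l$ and $x\notin3B_T$, then, with $D=d(x,z)$, we have $|P_jb(y)|\ls_\gamma\mu(T)V_D(z)^{-1}(\dz^l/D)^\gamma$ for any $\gamma$, and \eqref{max} applies with $s=\dz^l$.

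\emph{Estimate of $b^*$.} From now on, $x\in Q\in\CD_k$ and $\phi$ is a bump for $Q$. We have $\int b\phi=0$ unless $B_Q$ meets $B_T$. In that case, if $k\ge l$, then $x\in3B_T$ and $|\int b\phi|\ls\CM b(x)$. If $k<l$, then $\int b=0$, \eqref{gauge} and \eqref{max} give
\begin{equation}\label{bphi}
\Big|\int b\phi\Big|\ls\Big[\frac{\mu(T)}{V_{\dz^k}(z)}\Big]^{1/p}\dz^{(l-k)\theta_0}\ls\dz^{(l-k)\theta_0/2}\CM_qH(x).
\end{equation}

\emph{Estimate of $\CE_b$.} Let $j:=k+N$ and $D(y):=\dz^k+d(x,y)$. For $\gamma$ large and any $y\in X$,
\begin{equation}\label{basic}
\int E_j^\gamma(\xi,y)|\phi(\xi)-\phi(y)|\,d\mu(\xi)\ls\frac{V_{\dz^j}(y)^\az}{V_{D(y)}(y)^{1/p}}\Big[\frac{\dz^j}{D(y)}\Big]^{\theta_0}.
\end{equation}
Indeed, if $d(x,y)\le22C_1\dz^k$, then
$$|\phi(\xi)-\phi(y)|\ls\frac1{\mu(Q)}\,\frac{\sz(y,\dz^j)}{\sz(y,\dz^k)}\Big[1+\frac{d(\xi,y)}{\dz^j}\Big]^{\nu\omega+\theta},$$
where $\nu=\az$ in Setting I, and we use \eqref{gauge}. Otherwise, $\phi(y)=0$ and the integral is at most $CV_{\dz^j}(y)^{-1}[\dz^j/D(y)]^\gamma$. This suffices when $\gamma\ge\omega/p+\theta_0$.

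Suppose first that $j\ge l$. By the conservation property,
$$\int(b-P_jb)\phi=\int b(y)\int P_j(\xi,y)[\phi(y)-\phi(\xi)]\,d\mu(\xi)\,d\mu(y).$$
We apply \eqref{basic} to the inner integral. If $x\in3B_T$, we obtain the bound
$$\dz^{N\theta_0}\int\frac{|b(y)|}{V_{D(y)}(y)}\Big[\frac{\dz^k}{D(y)}\Big]^{\theta_0}d\mu(y)\ls\dz^{N\theta_0}\CM b(x).$$
If $x\notin3B_T$, then $D(y)\sim D(z)\ge\dz^l$ on $B_T$, and we obtain the bound
$$\dz^{N\theta_0/2}\Big[\frac{\mu(T)}{V_{D(z)}(z)}\Big]^{1/p}\Big[\frac{\dz^l}{D(z)}\Big]^{\theta_0/2}\ls\dz^{N\theta_0/2}\CM_qH(x).$$

Suppose next that $j<l$. Then $l-k>N$, and \eqref{bphi} handles $\int b\phi$. The conservation property gives $\int P_jb=\int b=0$. By \eqref{cj}, \eqref{basic} with $y=z$, and \eqref{max},
$$\Big|\int(P_jb)\phi\Big|\le\int|P_jb||\phi-\phi(z)|
\ls c_j\Big[\frac{V_{\dz^j}(z)}{V_{D(z)}(z)}\Big]^{1/p}\Big[\frac{\dz^j}{D(z)}\Big]^{\theta_0}\ls\dz^{N\theta_0/2}\CM_qH(x).$$
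This finishes the proof.
\end{proof}

In particular, bumps belong to $\CL$ in Setting I. The next lemma provides a weaker norm in which $u:=u_f$ is finite and $\CE_b$ is still small.

\begin{lemma}\label{lem-weak}
In both settings, there exist $\theta_1>0$, a weight $w:\CD\to(0,\infty)$, and a monotone, homogeneous and countably subadditive functional $\|\cdot\|_0$ on non-negative functions on $\CD$, satisfying $w(Q)e(Q)\le\|e\|_0$, such that
\begin{enumerate}
\item[\rm(i)] $\|u\|_0<\infty$;
\item[\rm(ii)] $\sum_{T\in\CF}w(T)u(T)\le2\|u\one_\CF\|_0$ for any $\CF\subset\CS$;
\item[\rm(iii)] every $T$-block $b$ satisfies $|\int b\psi|\ls w(T)\|\psi\|_\CG$ and $\int|b\psi|\ls_{k(T)}w(T)\|\psi\|_\CG$;
\item[\rm(iv)] every $T$-block $b$ satisfies $\|\CE_b\|_0\ls\dz^{N\theta_1}w(T)$ and $\|\CP_b\|_0\ls_Nw(T)$;
\item[\rm(v)] $\int F_J\psi\to\langle f,\psi\rangle$ as $J\to\infty$, for any $\psi$ in a dense subset of $\CG$.
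\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Setting I.} Let $w(Q):=\mu(Q)^{1/p}$. If $p=1$, let $\|e\|_0:=\|e^\sharp\|_1$; then (ii) is \eqref{stop}. If $p<1$, let
$$\|e\|_0:=\sup_{\mathcal A}\sum_{Q\in\mathcal A}w(Q)e(Q),$$
where $\mathcal A$ runs over the families in which no two cubes coincide up to a null set. For (ii), we may assume that $\CF$ is finite. In each group of coinciding cubes, we keep the one of the latest generation. This loses at most a factor $2$, because $u$ more than doubles along the group.

We claim that $\|e\|_0\ls\|e^\sharp\|_p$, where only $p<1$ needs proof. Every child of a cube has a fixed proportion of its measure. So, if $R\preceq Q$ and $\mu(R)<\mu(Q)$, then $\mu(R)\le(1-c)\mu(Q)$. Hence, for any $\mathcal A$ as above and any measurable set $\Omega$,
$$\sum_{Q\in\mathcal A,\ Q\subset\Omega}\mu(Q)^{1/p}=\int_\Omega\ \sum_{Q\in\mathcal A,\ x\in Q\subset\Omega}\mu(Q)^\az\,d\mu(x)\ls\mu(\Omega)^{1/p}.$$
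Thus $\|e\|_0\ls\int_0^\infty\mu(\{e^\sharp>t\})^{1/p}\,dt\ls\|e^\sharp\|_p$, as claimed.

Write $f=\sum_i\lambda_i\mu(T_i)^{-1/p}b_i$, with $T_i$-blocks $b_i$ and $\sum_i|\lambda_i|<\infty$. The claim and Lemma \ref{lem-block} give (i) and (iv). The first part of (iii) is the definition of $\CL$. The second part follows from
\begin{equation}\label{abs}
\int|a\psi|\ls_J\|\psi\|_\CL\quad\text{for any atom $a$ on a ball of radius at least }\dz^J.
\end{equation}
This holds because any function of modulus at most $|a|$ is $C_J$ times an atom on a ball of radius larger than $1$.

For (v), let $S_Jb:=\sum_{Q\in\CD_J}\langle b,\chi_Q\rangle\ee_Q$ for a $T$-block $b$. Then $\int S_Jb=\int b$. If $J\ge k(T)$, then $S_Jb$ is supported in $2B_T$ and $\|S_Jb\|_2\ls\|b\|_2$. If $J<k(T)$, then it is supported in $B(z_T,C\dz^J)$ and, by \eqref{gauge}, bounded by $C[\mu(T)/V_{\dz^J}(z_T)]^{1/p}$. So $\mu(T)^{-1/p}S_Jb$ is a uniformly bounded multiple of an atom on a ball of radius at least $\dz^J$. By \eqref{abs},
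$$\int F_J\psi=\sum_i\lambda_i\mu(T_i)^{-1/p}\int(S_Jb_i)\psi,\qquad\psi\in\CL.$$
Moreover, $\int(S_Jb)\psi=\int b\psi_J$, where
$$\psi_J:=\sum_{Q\in\CD_J}\Big(\int\psi\,\ee_Q\Big)\chi_Q.$$
By the Lebesgue differentiation theorem and the maximal theorem, $\psi_J\to\psi$ in $L^2$ on balls. Dominated convergence now gives (v).

\emph{Setting II.} Let $w(Q):=\mu(Q)\tau(z_Q,\dz^{k(Q)})$ and $\|e\|_0:=\sum_Qw(Q)e(Q)$. Then (ii) is trivial, and (iii) follows from the definition of $\|\cdot\|_\CG$, for any $\psi$ of finite norm.

Call a function $\Psi$ \emph{$k$-controlled} if, whenever $d:=d(y,z)\le\dz^k$,
$$|\Psi(y)|\le\tau(y,\dz^k)\quad\text{and}\quad|\Psi(y)-\Psi(z)|\le\tau(y,\dz^k)\frac{\sz(y,d)}{\sz(y,\dz^k)}.$$
If each $\Psi_k$ is $k$-controlled, then
\begin{equation}\label{sum}
\Big\|\sum_k\Psi_k\Big\|_\CG\ls1.
\end{equation}
Indeed, $|\Psi_k(y)|\le\dz^{k\beta}\tau(y,1)$ and, for $d\le1$,
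$$|\Psi_k(y)-\Psi_k(z)|\ls\tau(y,d)\min\{(d/\dz^k)^{\theta-\beta},(\dz^k/d)^\beta\}.$$

Choose bumps $\phi_Q$ for finitely many cubes $Q$, and let $\Phi_k:=\sum_{Q\in\CD_k}w(Q)\phi_Q$. Each $\Phi_k$ is a bounded multiple of a $k$-controlled function. Since a bump may be multiplied by a unimodular constant, \eqref{sum} gives $\|u\|_0\ls\|f\|_{\CG'}$. This is (i).

Let $j:=k+N$ and $\theta_1:=\theta-\beta$. Note that
$$\frac{\tau(y,\dz^k)}{\sz(y,\dz^k)}=\dz^{N\theta_1}\frac{\tau(y,\dz^j)}{\sz(y,\dz^j)}.$$
Hence, for a fixed $\Lambda$ and any $\xi,y\in X$,
$$|\Phi_k(\xi)-\Phi_k(y)|\ls\dz^{N\theta_1}\tau(y,\dz^j)\frac{\sz(y,d(\xi,y))}{\sz(y,\dz^j)}\Big[1+\frac{d(\xi,y)}{\dz^j}\Big]^\Lambda.$$
Let $\Psi_j:=\Phi_k-P_j^t\Phi_k$. By the conservation property,
\begin{align*}
\Psi_j(y)&=\int P_j(\xi,y)[\Phi_k(y)-\Phi_k(\xi)]\,d\mu(\xi),\\
\Psi_j(y)-\Psi_j(z)&=\Phi_k(y)-\Phi_k(z)-\int[P_j(\xi,y)-P_j(\xi,z)][\Phi_k(\xi)-\Phi_k(y)]\,d\mu(\xi).
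\end{align*}
So $\Psi_j$ is $C\dz^{N\theta_1}$ times a $j$-controlled function. By (iii) and \eqref{sum},
$$\Big|\sum_Qw(Q)\int(b-P_{k(Q)+N}b)\phi_Q\Big|=\Big|\int b\sum_j\Psi_j\Big|\ls\dz^{N\theta_1}w(T).$$
This is the first half of (iv). The second half follows in the same way. Indeed, for any $x_Q\in B_Q$ and $|\varepsilon_Q|\le1$, the function $\sum_{Q\in\CD_k}\varepsilon_Qw(Q)P_{k+N}(x_Q,\cdot)$ is $C_N$ times a $k$-controlled function.

Finally, let $\psi\in\CG_c$, so that $\int F_J\psi=\langle f,\psi_J\rangle$. Since $\sum_Q\chi_Q=1$, we have, for $d(y,z)\le\dz^J$,
$$|\psi_J(y)-\psi(y)|\ls_\psi\sz(y,\dz^J)\quad\text{and}\quad|\psi_J(y)-\psi_J(z)|\ls_\psi\sz(y,d(y,z)).$$
All these functions are supported in a fixed ball. So $\psi_J-\psi$ is $C_\psi\dz^{J\theta_1}$ times a $J$-controlled function, and $\psi_J\to\psi$ in $\CG$. This proves (v) and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-iff} and \ref{thm-reg}]
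The necessity of \eqref{N} in Theorem \ref{thm-iff} is clear, so we work in Setting I or II. Since bumps and the functions $P_k(x,\cdot)$ belong to $\CG$, Lemma \ref{lem-block} gives
$$\|\CM^+f\|_p\le\|\CN f\|_p\ls\|f\|_{\hp}\quad\text{and}\quad\|f^*\|_p\ls\|f\|_{\hp}.$$

\emph{Step 1. Decomposition of $f$.} By (i) and (ii) of Lemma \ref{lem-weak},
\begin{equation}\label{apriori}
\sum_{T\in\CS}w(T)u(T)<\infty.
\end{equation}
Along a subsequence of $J$, each $b_T^J$ in Proposition \ref{prop-dec} converges weakly in $L^2(X)$ to a $T$-block $b_T$. By Lemma \ref{lem-weak}(iii) and \eqref{apriori}, we may integrate the formula for $F_J$ term by term against $\psi\in\CG$, and then pass to the limit by dominated convergence. By Lemma \ref{lem-weak}(v),
\begin{equation}\label{rep}
f=C_2\sum_{T\in\CS}u(T)b_T,
\end{equation}
with absolute convergence in $\CG'$. Hence, by \eqref{stop},
$$\|f\|_{\hp}^p\ls\sum_{T\in\CS}u(T)^p\mu(T)\ls\|f^*\|_p^p.$$
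It remains to bound the middle sum by $C\|\CM^+f\|_p^p$.

\emph{Step 2. An inequality for $u$.} Let $Q\in\CD_k$, $j:=k+N$, and let $\phi$ be a bump for $Q$. By \eqref{rep}, \eqref{apriori} and Lemma \ref{lem-weak}(iv), the series $P_jf=C_2\sum_Tu(T)P_jb_T$ converges uniformly on $B_Q$, and
$$n(Q):=\sup_{B_Q}|P_jf|\le C_2\sum_Tu(T)\CP_{b_T}(Q)<\infty.$$
Therefore,
$$\langle f,\phi\rangle=\int(P_jf)\phi+C_2\sum_Tu(T)\int(b_T-P_jb_T)\phi.$$
Let $v_0(Q):=[\int(\CM^+f)^q\ee_{B_Q}]^{1/q}$. For any $\lambda>0$, the Young inequality gives
$$\Big|\int(P_jf)\phi\Big|\ls n(Q)^{1-q}v_0(Q)^q\le\lambda n(Q)+\lambda^{1-1/q}v_0(Q).$$
Thus
\begin{equation}\label{key}
u\le v+\sum_{T\in\CS}u(T)e_T,\qquad v:=C\lambda^{1-1/q}v_0,\quad e_T:=C(\CE_{b_T}+\lambda\CP_{b_T}).
\end{equation}
Since $v_0^\sharp\le\CM_q(\CM^+f)$, we have $\|v^\sharp\|_p\ls_\lambda\|\CM^+f\|_p$. Let $\ez>0$. By Lemmas \ref{lem-block} and \ref{lem-weak}(iv), we can choose first $N$ and then $\lambda$, independently of $f$, such that
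$$\|e_T^\sharp\|_p^p\le\ez\mu(T)\quad\text{and}\quad\|e_T\|_0\le\ez w(T)\quad\text{for any }T\in\CS.$$

\emph{Step 3. Absorption.} For $t>0$, let
$$K(t):=\sum_{T\in\CS}\min\{u(T)^p\mu(T),\,t\,u(T)w(T)\}.$$
This is finite by \eqref{apriori}. Let $\CS_1$ be the set of all $T\in\CS$ for which the minimum equals the first entry, and define
$$u_1:=v+\sum_{T\in\CS_1}u(T)e_T,\qquad u_2:=\sum_{T\in\CS\setminus\CS_1}u(T)e_T.$$
Then $u\le u_1+u_2$ by \eqref{key}, and
$$\|u_1^\sharp\|_p^p+t\|u_2\|_0\le\|v^\sharp\|_p^p+\ez K(t).$$
Now let $\CF:=\{T\in\CS:u(T)\le2u_1(T)\}$, so that $u\le2u_2$ on $\CS\setminus\CF$. We apply \eqref{stop} to $\CF$ and Lemma \ref{lem-weak}(ii) to $\CS\setminus\CF$. With $C_3$ depending only on $p$, this gives
$$K(t)\le C_3\big(\|u_1^\sharp\|_p^p+t\|u_2\|_0\big)\le C_3\|v^\sharp\|_p^p+C_3\ez K(t).$$
Take $\ez:=1/(2C_3)$. Then $K(t)\ls\|\CM^+f\|_p^p$, uniformly in $t$. As $t\to\infty$, $K(t)$ increases to $\sum_Tu(T)^p\mu(T)$. This finishes the proof.
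\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
Assume (i). Theorem \ref{thm-crit}(i) and Lemma \ref{lem-ati} give a non-negative symmetric ATI with bounded support that is regular for a gauge $V_r(y)^\az r^\theta$. It satisfies \eqref{N} by Lemma \ref{lem-block} in Setting II, so Theorem \ref{thm-iff} gives (iii). Clearly, (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm-crit}(ii).
\end{proof}

In the next corollary, we use the notation of \cite{hyy}. There, $\CG(\beta,\gamma)$ is the space of test functions of H\"older order $\beta$ and decay order $\gamma$, and $\CG_0^\eta(\beta,\gamma)$ is the closure of $\CG(\eta,\eta)$ in it. The space $h^{*,p}(X)$ is defined by the corresponding local grand maximal function. By \cite[Theorem 4.13]{hyy}, it equals the atomic space in $(\CG_0^\eta(\beta,\gamma))'$ for the parameters below.

\begin{corollary}\label{cor}
Let $p\in(\omega/(\omega+\eta),1]$ and $\beta,\gamma\in(\omega(1/p-1),\eta)$. Let $\{P_k\}$ be a $1$-$\exp${\rm-IATI} of \cite[Definition 3.1]{hyy} or, more generally, any {\rm ATI} that is regular for the gauge $r^\eta$. Then, for any $f\in(\CG_0^\eta(\beta,\gamma))'$,
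$$\|f\|_{h^{*,p}(X)}\sim\Big\|\sup_{k\in\zz_+}|P_kf|\Big\|_p.$$
\end{corollary}

\begin{proof}
The inequality $\gs$ follows from the definition of $h^{*,p}(X)$. For the converse, let $\sz(y,r):=r^\eta$ and $\CG:=\CG_\sz(\beta,\omega+\beta+\gamma)$. Comparing the norms, we see that $\CG$ embeds continuously into $\CG_0^\eta(\beta,\gamma)$. It is also dense. Indeed, let $\xi_R$ be an $\eta$-H\"older cut-off of $B(x_0,R)$ as in \cite[Corollary 4.2]{ah}. For $\psi\in\CG(\eta,\eta)$, we have $\xi_R\psi\in\CG_c$ and $\|(1-\xi_R)\psi\|_{\CG(\beta,\gamma)}\ls_\psi R^{\gamma-\eta}$.

If $\CM^+f\in L^p(X)$, then Theorem \ref{thm-reg} gives $f=\sum_i\lambda_ia_i$ on $\CG$, with $\sum_i|\lambda_i|^p\ls\|\CM^+f\|_p^p$. Atoms are uniformly bounded in $(\CG_0^\eta(\beta,\gamma))'$ by \cite[Lemma 4.2]{hyy}. So the series converges there, and its sum is $f$ by density. Now apply \cite[Theorem 4.13]{hyy}.
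\end{proof}

For rapidly decreasing kernels, the same argument removes the extra assumption (3.1) from \cite[Theorem 3.2]{yz}.

\begin{remark}
In \eqref{N}, one cannot replace $\CN$ by $\CM^+$. On $\rr$, let $P_k$ be the average over $(x-\dz^k,x+\dz^k)$. Let $a$ be an atom of radius $r\le1$, and let $\dz^k>r$. Then $P_ka$ is bounded by $Cr^{1-1/p}\dz^{-k}$ and is supported in two intervals of length $2r$. Summing over these $k$, and using $\CM$ for the other scales and atoms, we find that $\|\CM^+a\|_p\ls1$ for every $p\in(0,1]$. However, $p_{\rr}=1/2$.
\end{remark}

\section{The role of the conservation property}\label{s6}

In this section, we show that the conservation property cannot be moved to the other variable.

\begin{theorem}\label{thm-ex}
Let $p\in(0,1)$. There exist an integer $M\ge2$ and a non-negative $K\in C^\infty(\rr^2)$ such that
\begin{gather*}
K(x+1,y+1)=K(x,y),\qquad K(x,y)=0\ \text{ if }|x-y|>3/2,\\
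K(x,x)\ge1/4,\qquad\int_\rr K(x,y)\,dy=1,
\end{gather*}
and the kernels $K_n(x,y):=M^nK(M^nx,M^ny)$ have the following property. There exist $\chi\in C_c^\infty(\rr)$ and bounded functions $f_m$, supported in $[0,3]$ and of integral zero, such that
$$\int_\rr f_m\chi=1\quad\text{and}\quad\lim_{m\to\infty}\Big\|\sup_{n\in\zz}|K_nf_m|\Big\|_{L^p(\rr)}=0.$$
Consequently, this radial maximal function controls the quasi-norm of neither $H^p(\rr)$ nor $h^p(\rr)$.
\end{theorem}

\begin{proof}
Choose $M\ge12$ with $(2^p+1)M^{p-1}<1$. Choose a non-negative $\chi\in C_c^\infty((-3/4,3/4))$ such that $\sum_j\chi(\cdot-j)=1$; then $\chi=1$ on $[-1/4,1/4]$. Let $\chi_{n,j}(y):=\chi(M^ny-j)$ and
$$K_n(x,y):=\frac{M^{n+1}}{M+1}\sum_{j\in\zz}\chi_{n,j}(x)\big[\chi_{n,j}(y)+\chi_{n+1,Mj+1}(y)\big].$$
The kernel $K:=K_0$ has the four listed properties.

Define numbers $c_{n,j}$, for $n\in\zz_+$ and $j\in\zz$, by
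$$c_{0,0}:=1,\qquad c_{0,2}:=-1,\qquad c_{n+1,Mj}:=2c_{n,j},\qquad c_{n+1,Mj+1}:=-c_{n,j},$$
all others being zero. Let $I_{m,j}:=M^{-m}[j,j+1/8]$ and $f_m:=\sum_jc_{m,j}\ee_{I_{m,j}}$. For $0\le n\le m$, the intervals $I_{m,i}$ that descend from the index $(n,j)$ lie in $M^{-n}[j,j+1/4]$, and their coefficients add up to $c_{n,j}$. Hence
$$\int_\rr f_m\chi_{n,j}=c_{n,j},\qquad 0\le n\le m.$$
In particular, $\int f_m\chi=1$ and $\int f_m=0$. For $n<0$, every $\chi_{n,j}$ is constant on $[0,3]$, so $\int f_m\chi_{n,j}=0$. Since $c_{n,j}+c_{n+1,Mj+1}=0$ and $c_{0,Mj+1}=0$, we conclude that $K_nf_m=0$ for any integer $n<m$.

For $n\ge m$, the function $K_n\ee_{I_{m,j}}$ is bounded by $8M^m$ and is supported in an interval of length $4M^{-m}$ that is independent of $n$. Therefore,
$$\Big\|\sup_n|K_nf_m|\Big\|_{L^p(\rr)}^p\ls M^{m(p-1)}\sum_j|c_{m,j}|^p=2\big[(2^p+1)M^{p-1}\big]^m\to0.$$
Finally, $f\mapsto\langle f,\chi\rangle$ is continuous on $H^p(\rr)$ and on $h^p(\rr)$. This finishes the proof.
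\end{proof}

\begin{remark}
After linear interpolation between consecutive scales and a normalization, $\{K_n\}$ becomes a Lipschitz kernel of the type considered in \cite{u,mmv}. Thus no threshold below $1$ works for all such kernels at once, even on $\rr$. In particular, Uchiyama's theorem does not extend to the range $p>1/2$ in which the grand maximal function characterization holds.
\end{remark}

\end{document}
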